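\documentclass[11pt]{article}
\usepackage[small]{titlesec}
\usepackage[cm]{fullpage}
\usepackage{amsmath, amssymb, amsfonts}

\newcommand{\ve}{\varepsilon}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\hvol}{\widehat{\mathrm{vol}}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\centerline{\bf \large Morse inequalities and movable classes}
\smallskip
\centerline{\bf \large in higher codimension}

\bigskip
\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We prove a Morse inequality, with the optimal constant, for the volume of cycle classes of any codimension on a projective manifold. For curve classes this answers a question of Lehmann--Xiao. We also prove a transcendental version, which answers their question on compact K\"ahler manifolds.
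\end{abstract}

\section{Introduction}

The volume of a divisor $D$ on a complex projective manifold $X$ of dimension $n$ is the number
$$\vol(D)=\limsup_{m\to\infty}\frac{h^0(X,mD)}{m^n/n!}.$$
It equals $D^n$ when $D$ is nef. For a difference of nef classes $\alpha$ and $\beta$, the basic estimate is the algebraic Morse inequality of Siu and Trapani (see \cite[Section 2.2]{Laz}),
\begin{equation}\label{siu}
\vol(\alpha-\beta)\geq \alpha^n-n\,\alpha^{n-1}\cdot\beta.
\end{equation}
Its extension to transcendental $(1,1)$-classes was conjectured in \cite{BDPP}. This was proved by Witt Nystr\"om \cite{WN} on projective manifolds, and recently by Tosatti \cite{To} on compact K\"ahler manifolds.

Now fix $1\leq k\leq n-1$, and let $N^k(X)$ be the space of real cycles of codimension $k$ modulo numerical equivalence. A class is pseudoeffective if it is a limit of effective classes, and big if it lies in the interior of the pseudoeffective cone. We write $\gamma\geq\gamma'$ when $\gamma-\gamma'$ is pseudoeffective. Following Lehmann \cite{Le}, the volume of $\gamma\in N^k(X)$ is
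$$\hvol(\gamma)=\sup\left\{P^n \ :\ \pi_*(P^k)\leq\gamma\right\},$$
where $\pi:Y\to X$ runs over birational morphisms from projective manifolds and $P$ over nef classes in $N^1(Y)$. It is set to zero if there is no such $P$. For $k=1$ this is the usual volume, by Fujita's approximation theorem \cite{Fu}. A class in $N^k(X)$ is called movable \cite{FL} if it lies in the closed convex cone generated by the general members of irreducible families of subvarieties which cover $X$. Products of $k$ nef divisor classes are movable, for example.

The case of curves, $k=n-1$, was studied in depth by Xiao \cite{X2} and Lehmann--Xiao \cite{LX}. For a pseudoeffective curve class one has
\begin{equation}\label{polar}
\hvol(\gamma)=\inf_{\omega\ \mathrm{ample}}\left(\frac{\gamma\cdot\omega}{(\omega^n)^{1/n}}\right)^{\frac{n}{n-1}},
\end{equation}
and the same formula, with $\omega$ K\"ahler, defines the volume on a compact K\"ahler manifold. It is shown in \cite{LX} that a big curve class has a Zariski decomposition $\gamma=B^{n-1}+\gamma'$, where $B$ is nef and big, $\gamma'$ is pseudoeffective, $B\cdot\gamma'=0$ and $\hvol(\gamma)=B^n$. For a movable curve class $\beta$, Lehmann--Xiao proved that
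\begin{equation}\label{lx}
\hvol(\gamma-\beta)\geq \hvol(\gamma)-\frac{n^2}{n-1}\,B\cdot\beta,
\end{equation}
and asked whether the coefficient $n^2/(n-1)$ can be improved to $n$, as in \eqref{siu}.

In intermediate codimension, the earlier results that we know of give conditions for a difference of classes to be positive, without estimating its volume. Let $\alpha,\eta,\omega$ be nef classes. Dang \cite{Da} proved that the cycle class $\alpha^k-\eta^k$ is pseudoeffective if $\alpha^n>(n-k+1)^k\alpha^{n-k}\cdot\eta^k$. On K\"ahler manifolds Popovici \cite{Po1,Po2}, improving on Xiao \cite{X1}, showed that $\alpha^k-\eta^k$ contains a positive current if $\alpha^n>\binom{n}{k}\alpha^{n-k}\cdot\eta^k$. The numerical form of this is the reverse Khovanskii--Teissier inequality \cite{LX2}
\begin{equation}\label{rkt}
(\alpha^n)(\eta^k\cdot\omega^{n-k})\leq\binom{n}{k}(\alpha^{n-k}\cdot\eta^k)(\alpha^k\cdot\omega^{n-k}),
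\end{equation}
of which Jiang--Li \cite{JL} gave an algebraic proof.

We show here that the volume estimate \eqref{siu} itself holds in every codimension.

\bigskip
\pagebreak[3]
\noindent
{\bf Main Theorem} \, {\it Let $\alpha$ be a nef $(1,1)$-class on a compact K\"ahler $n$-fold $X$, and let $1\leq k\leq n-1$. Suppose that {\bf either}

\medskip
(i) $X$ is projective, $\alpha\in N^1(X)$, and $\beta\in N^k(X)$ is a movable class,

\medskip
\noindent
{\bf or} (ii) $\beta$ is a smooth positive $(k,k)$-form with $\partial\overline{\partial}\beta=0$.

\medskip
\noindent
Suppose also that
$$M:=\alpha^n-\binom{n}{k}\alpha^{n-k}\cdot\beta>0.$$
Then in case (i) the class $\alpha^k-\beta$ is big, and
\begin{equation}\label{morse}
\hvol(\alpha^k-\beta)\geq \alpha^n-\binom{n}{k}\alpha^{n-k}\cdot\beta.
\end{equation}
In both cases, every nef class $\omega$ (taken in $N^1(X)$ in case (i)) satisfies
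\begin{equation}\label{kt}
(\alpha^k-\beta)\cdot\omega^{n-k}\geq M^{\frac{k}{n}}\,(\omega^n)^{\frac{n-k}{n}}.
\end{equation}}

\medskip

Positivity in (ii) is meant in the weak sense: the restriction of $\beta$ to every complex $k$-plane is nonnegative. The products with $\beta$ are then integrals over $X$. They depend only on the classes $\alpha$ and $\omega$, because $\partial\overline{\partial}\beta=0$.

Inequality \eqref{kt} contains both the Khovanskii--Teissier inequality (take $\beta=0$) and its reverse \eqref{rkt} (take $\beta=t\eta^k$ and let $M$ decrease to $0$).

The constant $\binom{n}{k}$ is optimal for all $n$ and $k$. Let $X=\PP^k\times\PP^{n-k}$, with hyperplane classes $h_1$ and $h_2$, and let $\alpha=h_1+h_2$ and $\beta=th_1^k$. Then $M=\binom{n}{k}(1-t)$, while $(\alpha^k-\beta)\cdot h_2^{n-k}=1-t$. So $\alpha^k-\beta$ stops being big exactly when $M$ reaches zero. We check at the end of the paper that if $2k\leq n$, this example gives equality in \eqref{morse} for every $0\leq t<1$.

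Taking $k=n-1$ answers the question of Lehmann--Xiao.

\bigskip
\noindent
{\bf Corollary 1} \, {\it Let $\gamma=B^{n-1}+\gamma'$ be the Zariski decomposition of a big curve class on a projective manifold, or of a big $(n-1,n-1)$-class on a compact K\"ahler manifold. Then for every movable class $\beta$,
$$\hvol(\gamma-\beta)\geq\hvol(\gamma)-n\,B\cdot\beta.$$}

In the K\"ahler case the movable cone is that of \cite{BDPP}. It is generated by the pushforwards of products of $n-1$ K\"ahler classes on modifications of $X$.

Lehmann \cite{Le} showed that $\hvol$ is continuous. From \eqref{morse} we obtain its optimal H\"older exponent in each codimension, up to and across the boundary of the pseudoeffective cone. For the behavior of the volume of curves near this boundary, see \cite{X2}.

\bigskip
\noindent
{\bf Corollary 2} \, {\it Let $X$ be a projective manifold and let $p=\max\{1,k/(n-k)\}$. Then the function $\gamma\mapsto\hvol(\gamma)^p$ is locally Lipschitz on all of $N^k(X)$. On $X=\PP^k\times\PP^{n-k}$ this fails for every smaller positive exponent.}

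\bigskip

For $k=1$, case (i) of the Main Theorem is covered by the classical argument for \eqref{siu}, and when $\beta$ is closed case (ii) follows from \cite{To}. So the content of the theorem lies in the range $k\geq 2$.

Both cases are proved by spending part of the volume of a class to create a singularity in a prescribed place, as in the mass concentration method of Demailly \cite{De}. In case (i), forcing the sections of $\alpha$ to vanish to order $\ve$ along a movable subvariety $Z$ costs at most $\binom{n}{k}\ve^k\alpha^{n-k}\cdot Z$ in volume, and one expects it to remove $\ve^k[Z]$ from $\alpha^k$. The difficulty for $k\geq2$ is that the sections may then vanish on a larger subvariety containing $Z$. We avoid this by taking $\ve$ small and repeating the operation many times, with a Fujita approximation in between. Inequality \eqref{siu} shows that one value of $\ve$ works at every step.

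In case (ii) we use the Cauchy--Schwarz argument of Popovici \cite{Po1,Po2}, which refines those of Chiose \cite{Ch} and Xiao \cite{X1}. We combine it with Tosatti's idea \cite{To} of solving a Monge--Amp\`ere equation whose right hand side is a sum of two almost mutually singular measures. Here the two measures are separated by concentrating the volume of the test class $\omega$ at a point.

We do not know the best lower bound for $\hvol(\alpha^k-\beta)$ among nonlinear functions of $\alpha^n$ and $\alpha^{n-k}\cdot\beta$ when $2k>n$.

\section{Proof of the Main Theorem}

We begin with case (i). Pseudoeffective classes are preserved by pushforward and by intersection with nef divisor classes. In particular, if $D$ and $D'$ are nef and $D-D'$ is pseudoeffective, then for every $j\geq 1$,
\begin{equation}\label{mono}
D^j-D'^j=(D-D')\cdot\sum_{i=0}^{j-1}D^{j-1-i}\cdot D'^{\,i}\geq0.
\end{equation}
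Fix a very ample divisor $H$ on $X$. Every subvariety $V$ of codimension $k$ is a component of a complete intersection of $k$ divisors in some $|dH|$, so $H^k\pm t[V]\geq 0$ for small $t>0$. Hence $H^k$ is big. If $\pi:Y\to X$ is birational and $P$ is nef on $Y$ with $P^n>0$, then $P\geq c\,\pi^*H$ for some $c>0$, and \eqref{mono} shows that $\pi_*(P^k)$ is big. Thus classes of positive volume are big. Moreover, if $\pi_*(P^k)\leq\alpha^k-\beta$ and $\omega\in N^1(X)$ is nef, the Khovanskii--Teissier inequality \cite[Section 1.6]{Laz} gives
$$(\alpha^k-\beta)\cdot\omega^{n-k}\geq P^k\cdot(\pi^*\omega)^{n-k}\geq (P^n)^{\frac kn}(\omega^n)^{\frac{n-k}{n}}.$$
So in case (i) it is enough to prove \eqref{morse}.

By a \emph{covering family} we will mean a pair of surjective morphisms of projective manifolds
$$s:W\to X,\qquad f:W\to T,\qquad \dim W=n,\quad \dim T=k,$$
such that the general fiber $F$ of $f$ is irreducible and is mapped birationally by $s$ onto its image $Z$. We call $Z$ a general member of the family. The classes of these subvarieties generate the movable cone. Indeed, consider any irreducible family of subvarieties of codimension $k$ covering $X$, with projective parameter space. If that space has dimension greater than $k$, then the members through any point of $X$ form a set of positive dimension, which meets every hyperplane section. We can therefore cut the parameter space by general hyperplanes until it has dimension $k$, and then resolve singularities. Note also that a covering family on $X$ induces one on every smooth birational model $Y\to X$, by resolving the rational map from $W$ to $Y$. Its general member is the strict transform of $Z$.

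We next reduce to the situation where $\alpha$ is the class of an ample $\QQ$-divisor $A$, and
\begin{equation}\label{finite}
\beta=\sum_{i=1}^N t_i[Z_i],\qquad t_i>0,
\end{equation}
with each $Z_i$ the general member of a covering family. Since $M>0$ and $\alpha^{n-k}\cdot\beta\geq0$, the nef class $\alpha$ is big, and so $\alpha-c_0H$ is big for some $c_0>0$. For $0<t<1$ the class $(1-t)\alpha+tc_0H$ is ample, and differs from $\alpha$ by the big class $t(\alpha-c_0H)$. Both conditions are open. Hence there are ample $\QQ$-divisors $A$ arbitrarily close to $\alpha$ with $\alpha-A$ big, and then $A^k\leq\alpha^k$ by \eqref{mono}. Similarly, given $t>0$, the bigness of $H^k$ shows that $\beta'=\beta''+tH^k\geq\beta$ for every class $\beta''$ of the form \eqref{finite} close enough to $\beta$. By Bertini's theorem $\beta'$ is also of the form \eqref{finite}. Now $\hvol(\alpha^k-\beta)\geq\hvol(A^k-\beta')$, and the right hand side of \eqref{morse} is continuous in $\alpha$ and $\beta$. This gives the reduction.

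A subvariety of degree $d$ in projective space is cut out scheme-theoretically, at its smooth points, by hypersurfaces of degree $d$. So after replacing $H$ by a multiple, we may assume the following for the general member $Z$ of each of the $N$ families in \eqref{finite}:
\begin{equation}\label{gen}
\mathcal{I}_Z\otimes\mathcal{O}_X(H)\ \textrm{ is generated by its global sections at the generic point of } Z.
\end{equation}

The next claim is the operation that we will iterate.

\bigskip
\noindent
{\bf Claim} \, {\it Let $\pi:Y\to X$ be a birational morphism from a projective manifold, and let $0<\ve<c$ be rational numbers. Let $P$ be a nef $\QQ$-divisor on $Y$ such that $P-c\,\pi^*H$ is big. Let $Z\subset Y$ be the strict transform of a general member of one of our families, and assume that
$$v:=P^n-\binom{n}{k}\ve^k\,P^{n-k}\cdot Z>0.$$
Then for every $\delta>0$ there are a birational morphism $\rho:Y'\to Y$ from a projective manifold and a nef $\QQ$-divisor $P'$ on $Y'$ such that $\rho^*P-P'$ is effective, and
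$$\rho_*(P'^k)\leq P^k-\ve^k[Z],\qquad P'^n\geq v-\delta.$$}

To prove the claim, write $P\sim_{\QQ}c\,\pi^*H+D$ with $D$ an effective $\QQ$-divisor. Being general, $Z$ is contained neither in the support of $D$ nor in the exceptional locus of $\pi$. By \eqref{gen} we can find a Zariski open set $U\subset Y$, meeting $Z$ and disjoint from the support of $D$, such that $Z\cap U$ is smooth and $\mathcal{I}_Z\otimes\mathcal{O}_Y(\pi^*H)$ is generated over $U$ by global sections. Let $\nu:Y_1\to Y$ be a resolution of the blowup of $Y$ along $Z$ which coincides with this blowup over $U$. Let $E\subset Y_1$ be the closure of $\nu^{-1}(Z\cap U)$, a prime divisor, and put
$$L=\nu^*P-\ve E.$$
In what follows $m$ is a sufficiently divisible positive integer. Since
$$L\sim_{\QQ}\ve(\nu^*\pi^*H-E)+(c-\ve)\nu^*\pi^*H+\nu^*D,$$
the linear system $|mL|$ has no base points in $\nu^{-1}(U)$.

We estimate the volume of $L$ by counting conditions. Let
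$$V_j=\{\sigma\in H^0(Y,mP)\ :\ \ord_Z\,\sigma\geq j\},$$
where $\ord_Z$ is the vanishing order at the generic point of $Z$. Then $H^0(Y_1,mL)\cong V_{m\ve}$. Let $s:W\to Y$, $f:W\to T$ be the induced covering family on $Y$, and let $F$ be the fiber of $f$ with $s(F)=Z$. As $F$ is general, it is smooth with trivial normal bundle, and $s$ is \'etale at its generic point. Therefore $\ord_F\,s^*\sigma=\ord_Z\,\sigma$, and taking the term of order $j$ of $s^*\sigma$ along $F$ defines an injection
$$V_j/V_{j+1}\hookrightarrow H^0\left(F,\mathcal{O}_F(m\,s^*P)\otimes\mathcal{I}_F^j/\mathcal{I}_F^{j+1}\right)\cong H^0\left(F,\mathcal{O}_F(m\,s^*P)\right)^{\oplus\binom{j+k-1}{k-1}}.$$
We sum over $0\leq j<m\ve$, and apply the asymptotic Riemann--Roch theorem for nef divisors on $Y$ and on $F$. This gives
\begin{align*}
h^0(Y_1,mL)&\geq h^0(Y,mP)-\binom{m\ve+k-1}{k}\,h^0\left(F,\mathcal{O}_F(m\,s^*P)\right)\\
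&=\frac{m^n}{n!}P^n-\frac{(m\ve)^k}{k!}\,\frac{m^{n-k}}{(n-k)!}\,P^{n-k}\cdot Z+o(m^n).
\end{align*}
Hence $\vol(L)\geq v>0$.

Fujita's theorem \cite{Fu}, in the form of \cite[Theorem 11.4.11]{Laz}, says that the volume of a big divisor $L$ is the upper limit of $m^{-n}L_m^n$, where $L_m$ is the moving part of $|mL|$ on a resolution of its base ideal. We apply it to a suitable multiple of $L$. We obtain a divisible $m$, a resolution $\tau:Y'\to Y_1$ of the base ideal of $|mL|$, and a decomposition
$$\tau^*L=P'+G,$$
where $mG$ is the fixed divisor, $mP'$ is base point free, and $P'^n\geq v-\delta$. Since there are no base points in $\nu^{-1}(U)$, we may take $\tau$ to be an isomorphism over this set. Put $\rho=\nu\circ\tau$. Then $G$ does not meet $\rho^{-1}(U)$. If $E'$ is the strict transform of $E$, we have
$$\rho^*P-P'=\ve\,\tau^*E+G=\ve E'+G'$$
with $G'$ effective. We insert this in \eqref{mono} and keep only one of the pseudoeffective terms on the right, to get
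\begin{equation}\label{gain}
(\rho^*P)^k-P'^k\geq\ve\,E'\cdot P'^{\,k-1}.
\end{equation}
The class $E'\cdot P'^{\,k-1}$ is represented by a cycle of dimension $n-k$ supported on $E'$, and $\rho(E')=Z$. Its pushforward is therefore $[Z]$ times the degree of $P'^{\,k-1}$ on the general fiber of $E'\to Z$. This fiber is a copy of $\PP^{k-1}$ lying over $U$, and on it $P'$ is numerically equivalent to $-\ve E'$, that is, to $\ve$ times the hyperplane class. So the degree is $\ve^{k-1}$. Pushing \eqref{gain} forward gives $P^k-\rho_*(P'^k)\geq\ve^k[Z]$, and the claim is proved.

\bigskip

We now carry out the iteration. Fix $0<\delta<M/4$, and a rational number $c>0$ with
\begin{equation}\label{c}
n\,c\,A^{n-1}\cdot H<\frac{M}{2}.
\end{equation}
For a rational $0<\ve<c$, let $r_i=\lceil t_i/\ve^k\rceil$ and $r=\sum_i r_i$. Let $\zeta_1,\ldots,\zeta_r$ be a list of the classes $[Z_i]$ in which the $i$-th family occurs $r_i$ times. Then $\ve^k\sum_j\zeta_j\geq\beta$, and this class tends to $\beta$ as $\ve\to0$. We fix $\ve$ so small that
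\begin{equation}\label{eps}
A^n-\binom{n}{k}\ve^k\sum_{j=1}^rA^{n-k}\cdot\zeta_j\geq M-\delta.
\end{equation}
For $0\leq \ell\leq r$ we construct birational morphisms $\pi_\ell:Y_\ell\to X$ from projective manifolds, and nef $\QQ$-divisors $P_\ell$ on $Y_\ell$, such that $\pi_\ell^*A-P_\ell$ is effective and
\begin{align}
(\pi_\ell)_*(P_\ell^k)&\leq A^k-\ve^k\sum_{j\leq \ell}\zeta_j,\label{ind1}\\
P_\ell^n&\geq A^n-\binom{n}{k}\ve^k\sum_{j\leq \ell}A^{n-k}\cdot\zeta_j-\frac{\ell\delta}{r}.\label{ind2}
\end{align}
We start from $Y_0=X$ and $P_0=A$. Suppose that $P_\ell$ has been constructed for some $\ell<r$. By \eqref{eps} and \eqref{ind2} we have $P_\ell^n\geq M-2\delta>M/2$. On the other hand \eqref{mono} and \eqref{c} give
$$n\,c\,P_\ell^{n-1}\cdot\pi_\ell^*H\leq n\,c\,A^{n-1}\cdot H<\frac M2.$$
So $P_\ell-c\,\pi_\ell^*H$ is big by \eqref{siu}. The point is that $c$ does not depend on $\ell$.

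Let $Z\subset Y_\ell$ be the strict transform of a general member of the family with class $\zeta_{\ell+1}$, so that $(\pi_\ell)_*[Z]=\zeta_{\ell+1}$. It is not contained in the support of $\pi_\ell^*A-P_\ell$. Intersecting the identity in \eqref{mono} with $Z$, we find
$$P_\ell^{n-k}\cdot Z\leq(\pi_\ell^*A)^{n-k}\cdot Z=A^{n-k}\cdot\zeta_{\ell+1}.$$
Together with \eqref{eps} and \eqref{ind2}, this shows that the number $v$ in the Claim, for $P=P_\ell$, is at least $M-2\delta>0$. We apply the Claim with $\delta/r$ in place of $\delta$, and set $Y_{\ell+1}=Y'$, $\pi_{\ell+1}=\pi_\ell\circ\rho$ and $P_{\ell+1}=P'$. Then $\pi_{\ell+1}^*A-P_{\ell+1}$ is effective, and \eqref{ind1} and \eqref{ind2} hold for $\ell+1$.

After $r$ steps we have
$$(\pi_r)_*(P_r^k)\leq A^k-\beta,\qquad P_r^n\geq M-2\delta.$$
Since $\delta$ was arbitrarily small, this proves \eqref{morse} and finishes case (i).

\bigskip

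We turn to case (ii). Both sides of \eqref{kt} are continuous in $\alpha$ and $\omega$, so we may assume that these are K\"ahler classes. We use the same letters for K\"ahler metrics representing them. If $\beta=0$ then \eqref{kt} is the Khovanskii--Teissier inequality, so we assume $\beta\neq0$. Then the numbers
$$a=\int_X\omega^n,\qquad b=\int_X\alpha^{n-k}\wedge\beta,\qquad q=\int_X\omega^{n-k}\wedge\beta$$
are positive. By Stokes' theorem they do not change if $\alpha$ and $\omega$ are replaced by other K\"ahler metrics in the same classes.

We will use Yau's theorem \cite{Ya} twice. It states that any smooth positive volume form with the correct total mass is the top power of a K\"ahler metric in a given K\"ahler class. Choose coordinates $z$ defined near the closed unit ball, and write $B_r=\{|z|<r\}$ and $\omega_0=\sqrt{-1}\partial\overline{\partial}|z|^2$. For each $0<r<1$, let $\omega_r$ be a K\"ahler metric cohomologous to $\omega$ with
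\begin{equation}\label{conc}
\int_{B_r}\omega_r^n\geq(1-r)a.
\end{equation}
In contrast, the mixed measure $\omega_r^{n-k}\wedge\beta$ has almost no mass on $B_r$. Indeed, $\omega_r^{n-k}$ is closed and strongly positive, so by Lelong's monotonicity formula the quantity $t^{-2k}\int_{B_t}\omega_r^{n-k}\wedge\omega_0^k$ is nondecreasing in $t$. With constants independent of $r$, this gives
\begin{equation}\label{lelong}
\int_{B_r}\omega_r^{n-k}\wedge\beta\leq C_1\int_{B_r}\omega_r^{n-k}\wedge\omega_0^k\leq C_1r^{2k}\int_{B_1}\omega_r^{n-k}\wedge\omega_0^k\leq C_2r^{2k}\int_X\omega_r^{n-k}\wedge\omega^k=Cr^{2k}.
\end{equation}

Next, let $\alpha_r$ be the K\"ahler metric cohomologous to $\alpha$ which solves
\begin{equation}\label{ma}
\alpha_r^n=\frac{M}{a}\,\omega_r^n+\binom{n}{k}\frac{b}{q}\,\omega_r^{n-k}\wedge\beta.
\end{equation}
The right hand side is a smooth positive volume form with integral $M+\binom{n}{k}b=\int_X\alpha^n$, as required. We bound the integral of $\alpha_r^k\wedge\omega_r^{n-k}$ from below, using the first term of \eqref{ma} on $B_r$ and the second on its complement.

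The arithmetic-geometric mean inequality gives
$$\frac{\alpha_r^k\wedge\omega_r^{n-k}}{\omega_r^n}\geq\left(\frac{\alpha_r^n}{\omega_r^n}\right)^{\frac kn}\geq\left(\frac{M}{a}\right)^{\frac kn},$$
and so by \eqref{conc},
\begin{equation}\label{in}
\int_{B_r}\alpha_r^k\wedge\omega_r^{n-k}\geq(1-r)\,M^{\frac kn}a^{\frac{n-k}{n}}.
\end{equation}

For the complement, consider the nonnegative functions
$$f=\frac{\alpha_r^k\wedge\omega_r^{n-k}}{\alpha_r^n},\qquad g=\frac{\alpha_r^{n-k}\wedge\beta}{\alpha_r^n},\qquad h=\frac{\omega_r^{n-k}\wedge\beta}{\alpha_r^n}.$$
They satisfy Popovici's pointwise inequality $\binom{n}{k}fg\geq h$. To check it, choose coordinates $w$ such that at a given point $\alpha_r=\sum_je_j$ and $\omega_r=\sum_j\lambda_je_j$, where $e_j=\sqrt{-1}\,dw_j\wedge d\overline{w}_j$. For each subset $I\subset\{1,\ldots,n\}$ with $n-k$ elements, put $\lambda_I=\prod_{j\in I}\lambda_j$, and define $\beta_I$ by
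$$\Big(\bigwedge_{j\in I}e_j\Big)\wedge\beta=\beta_I\,e_1\wedge\cdots\wedge e_n.$$
The positivity of $\beta$ gives $\beta_I\geq0$, and hence
$$\binom{n}{k}fg=\frac{(n-k)!}{n!}\Big(\sum_I\lambda_I\Big)\Big(\sum_I\beta_I\Big)\geq\frac{(n-k)!}{n!}\sum_I\lambda_I\beta_I=h.$$
Equation \eqref{ma} shows that $1\geq\binom{n}{k}\frac{b}{q}h$. Multiplying the two inequalities, we get $fg\geq\frac{b}{q}h^2$. Since $\int_Xg\,\alpha_r^n=b$, the Cauchy--Schwarz inequality now yields
$$b\int_{X\setminus B_r}f\,\alpha_r^n\geq\left(\int_{X\setminus B_r}\sqrt{fg}\ \alpha_r^n\right)^2\geq\frac{b}{q}\left(\int_{X\setminus B_r}\omega_r^{n-k}\wedge\beta\right)^2.$$
By \eqref{lelong} it follows that, for $r$ small,
\begin{equation}\label{out}
\int_{X\setminus B_r}\alpha_r^k\wedge\omega_r^{n-k}\geq\frac{(q-Cr^{2k})^2}{q}.
\end{equation}
The left hand sides of \eqref{in} and \eqref{out} add up to $\int_X\alpha^k\wedge\omega^{n-k}$. Letting $r\to0$ we obtain
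$$\int_X\alpha^k\wedge\omega^{n-k}\geq M^{\frac kn}a^{\frac{n-k}{n}}+q,$$
which is \eqref{kt}. Q.E.D.

\bigskip

We now deduce Corollary 1. We may assume that $M=B^n-nB\cdot\beta$ is positive. For $X$ projective, case (i) with $\alpha=B$ gives
\begin{equation}\label{curves}
(\gamma-\beta)\cdot\omega\geq(B^{n-1}-\beta)\cdot\omega\geq M^{\frac{n-1}{n}}(\omega^n)^{\frac1n}
\end{equation}
for every ample $\omega$. For $X$ K\"ahler, suppose first that $\beta$ is a finite sum of pushforwards of products of K\"ahler classes. Passing to a common modification, we can write $\beta$ as the pushforward of the class of a smooth closed positive form under a single modification $\mu:\tilde X\to X$, with $\tilde X$ K\"ahler. Case (ii) on $\tilde X$, applied to the nef classes $\mu^*B$ and $\mu^*\omega$, then gives \eqref{curves} for every K\"ahler class $\omega$. By continuity the same holds for every movable $\beta$. In both cases \eqref{polar} shows that $\hvol(\gamma-\beta)\geq M=\hvol(\gamma)-nB\cdot\beta$.

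\bigskip

To prove Corollary 2, fix a very ample $H$ and a number $R\geq1$, and let $\gamma\in N^k(X)$ satisfy $\gamma\cdot H^{n-k}\leq R$. Let $\pi:Y\to X$ be a smooth birational model, and let $P$ be a nef class on $Y$ with $\pi_*(P^k)\leq\gamma$ and $P^n>0$. The numbers $a_j=P^j\cdot(\pi^*H)^{n-j}$ are positive, and they form a log-concave sequence by the Khovanskii--Teissier inequalities. Also $a_0\geq1$ and $a_k\leq R$. Hence $a_j\leq R^{j/k}$ for all $j\geq k$. This shows that $\hvol(\gamma)$ is finite, and it bounds $a_{n-k}$ when $2k\leq n$. When $2k>n$, log-concavity gives instead
$$a_{n-k}^{\,n-k}\,a_n^{\,2k-n}\leq a_k^{\,k}\leq R^k.$$
In either case $a_{n-k}\,a_n^{p-1}$ is bounded in terms of $n$, $k$ and $R$.

For $t\geq0$ the class $t(\pi^*H)^k$ is movable on $Y$, so \eqref{morse} gives
$$\hvol(\gamma-tH^k)\geq\hvol\left(P^k-t(\pi^*H)^k\right)\geq\max\left\{0,\ a_n-\binom{n}{k}t\,a_{n-k}\right\}.$$
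Since $x\mapsto\max\{0,x\}^p$ is convex, we get
$$\hvol(\gamma-tH^k)^p\geq a_n^p-p\binom{n}{k}t\,a_{n-k}\,a_n^{p-1}\geq a_n^p-Ct,$$
with $C=C(n,k,R)$. Taking the supremum over $P$, we conclude that
\begin{equation}\label{lip}
\hvol(\gamma-tH^k)^p\geq\hvol(\gamma)^p-Ct.
\end{equation}
This is trivially true also when $\hvol(\gamma)=0$. Because $H^k$ is big, there is a norm on $N^k(X)$ such that $\gamma'\geq\gamma-\|\gamma-\gamma'\|H^k$ for all $\gamma$ and $\gamma'$. By \eqref{lip} and the monotonicity of $\hvol$, the function $\hvol^{\,p}$ is Lipschitz on the half-space $\{\gamma\cdot H^{n-k}\leq R\}$.

It remains to see that $p$ cannot be lowered. On $X=\PP^k\times\PP^{n-k}$ consider the classes
$$\gamma_t=(h_1+h_2)^k-(1-t)h_1^k,\qquad 0\leq t\leq1.$$
We saw in the introduction that $\gamma_0$ is not big, so $\hvol(\gamma_0)=0$. For $t>0$ let $P=xh_1+yh_2$, with $x=t^{1/k}$ and $y=x^{1-p}$. Then $x^k=t$, and $x^{k-j}y^j=x^{k-pj}\leq1$ for $1\leq j\leq\min\{k,n-k\}$. Comparing coefficients gives $P^k\leq\gamma_t$, and therefore
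$$\hvol(\gamma_t)\geq P^n=\binom{n}{k}x^ky^{n-k}=\binom{n}{k}t^{1/p}.$$
So no power of $\hvol$ smaller than $p$ is Lipschitz near $\gamma_0$, and Corollary 2 is proved.

\bigskip

Finally, the same classes give equality in \eqref{morse} when $2k\leq n$. Here $\alpha=h_1+h_2$ and $\beta=(1-t)h_1^k$, so that $M=\binom{n}{k}t$. Let $P$ be a nef class on a smooth birational model $\pi:Y\to X$ with $\pi_*(P^k)\leq\gamma_t$, and write $h_1,h_2$ also for the pullbacks to $Y$. Then
$$P^k\cdot h_2^{n-k}\leq\gamma_t\cdot h_2^{n-k}=t,\qquad P^k\cdot h_1^k\cdot h_2^{n-2k}\leq\gamma_t\cdot h_1^k\cdot h_2^{n-2k}=1.$$
By the Khovanskii--Teissier inequality on a general fiber of $Y\to\PP^k$, the second bound implies $P^{n-k}\cdot h_1^k\leq1$. Now \eqref{rkt}, applied to $P$, $h_1$ and $h_2$, gives $P^n\leq\binom{n}{k}t$. Hence $\hvol(\gamma_t)=M$.

\end{document}
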